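# Uniform hyperbolicity and the limits of spectral methods for transfer operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spectral Galerkin methods give $n$ digits of the statistics of an analytic uniformly expanding map in time polynomial in $n$. We show that this efficiency is lost for the simplest robustly non-hyperbolic diffeomorphisms. For any fixed $C^2$ partially hyperbolic diffeomorphism with one-dimensional centre satisfying three standard conditions, the permanent of a $0$–$1$ matrix can be read from a multiple correlation of polynomial observables. Evaluating products of its weighted transfer operators is therefore #P-hard. Independently of any complexity assumption, no finite-dimensional approximation of these operators, in any basis, converges faster than a power of its dimension. The latter bound also holds for surface maps with a fractal set of tangencies.

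We deduce a dichotomy. On an open and dense set of volume-preserving partially hyperbolic torus diffeomorphisms with one-dimensional centre, a smooth map admits a spectrally convergent approximation if and only if it is Anosov.

## 1. Introduction

The statistics of a chaotic diffeomorphism $f$ of a manifold $M$ are governed by its transfer operator $\mathcal L\phi=(\phi/|\det Df|)\circ f^{-1}$ and the weighted operators $\mathcal L_g\phi=\mathcal L(g\phi)$. Products of these operators give the multiple correlations
$$\mathcal C(g_0,\dots,g_T):=\int_M\prod_{k=0}^Tg_k(f^kx)\,dx=\int_M\mathcal L_{g_T}\cdots\mathcal L_{g_0}1\,dx.\tag{1}$$
Ensemble averages, terms of Green–Kubo series, moment generating functions of Birkhoff sums and probabilities of itineraries all have this form. A Galerkin method estimates them by replacing each $\mathcal L_g$ with a matrix.

Wormell [31] proved that Fourier and Chebyshev discretisations converge exponentially for analytic full-branch expanding maps in one dimension. An error $\epsilon$ then costs a power of $\log(1/\epsilon)$, whereas Ulam's method costs a power of $1/\epsilon$. She proposed extending the method to higher dimensions, to maps with contracting directions and to non-uniformly expanding maps. Later work has treated holomorphic transfer operators [3], intermittent maps [17] and Anosov maps [9], and the operators of analytic Anosov maps are now known to be of exponential class on suitable spaces [15]. One would like to know whether any well-behaved analytic system can be treated in this way, once the right basis or inducing scheme is found.

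We show that the answer is no. We work with partially hyperbolic diffeomorphisms with one-dimensional centre, which fail to be hyperbolic in a single direction. Our main result, Theorem 1, is that (1) is #P-hard to compute for *every* map in a large open class of these systems. Theorem 2 gives an unconditional power-law lower bound on the error of every matrix approximation. Together with a positive result for Anosov maps (Theorem 3) and known perturbation theorems, these identify uniform hyperbolicity as the boundary of spectral methods, on an open and dense set of the volume-preserving maps in this setting (Corollary 1). The hardness also passes to averages with respect to physical measures of skew products (Corollary 2).

The mechanism is that the centre direction acts as a memory. A long contraction sets it to zero, and a long expansion reads it. In between, the non-integrability of $E^s\oplus E^u$ allows an orbit to take a detour that adds a prescribed number to the memory. Only orbits whose detours sum to zero survive the reading, so the integral counts the solutions of a subset-sum problem. The work lies in making this arithmetic exponentially accurate inside a given nonlinear map, which cannot be modified and whose invariant bundles are only Hölder.

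Earlier negative results have a different character. Moore [18] built maps that simulate Turing machines, and Rojas and Yampolsky [29] found logistic parameters with non-computable physical measures. Those systems are specially constructed, and non-computability of invariant measures is removed by noise [6]. Our maps form an open set, and their correlations are computable: the issue is the cost. Hauser and Hölz [13] bound the dimension needed to predict observables in $L^2$ in terms of entropy, which does not separate hyperbolic from non-hyperbolic chaos.

Two limitations should be kept in mind. Our reduction is non-uniform: it uses polynomially many bits of advice, depending on the map and the size of the matrix. Also, we do not prove hardness for the average of one fixed observable under one fixed map. Removing either limitation would be interesting, as would deciding whether #P-hardness occurs robustly on surfaces.

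Section 2 gives the definitions and statements, Section 3 the two procedures behind them, and Section 4 examples. The proofs are in Section 5 and two appendices.

## 2. Set-up and main theorems

### 2.1. Systems under consideration

#### 2.1.1. Classes of maps

Let $M$ be a closed connected smooth submanifold of a Euclidean space, with a smooth volume $dx$. Tori are embedded so that polynomials restrict to trigonometric polynomials.

A diffeomorphism $f$ is *partially hyperbolic with one-dimensional centre* if it has a continuous invariant splitting $TM=E^s\oplus E^c\oplus E^u$ into non-trivial bundles, with $\dim E^c=1$, such that for some Riemannian metric and some $\lambda<1$,
$$\|Df|E^s(x)\|\le\lambda\min\{1,J(x)\},\qquad\|(Df|E^u(x))^{-1}\|\le\lambda\min\{1,J(x)^{-1}\}.\tag{2}$$
Here $J_k(x)=\|Df^k|E^c(x)\|$ for $k\in\mathbb Z$, and $J=J_1$. The foliations tangent to $E^s$ and $E^u$ are $W^s$ and $W^u$, and $W^u_t(x)$ is the ball of radius $t$ about $x$ in its leaf.

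Such a map is in the class $U_H$ if it is $C^2$ and satisfies the following conditions.

- **(M)** Every leaf of $W^u$ is dense.
- **(SH)** There is $c>0$ such that every $W^u_1(x)$ contains an *expanding point* $y$, meaning that $J_k(f^iy)\ge ce^{ck}$ for all $i,k\ge0$. Likewise, every $W^s_1(x)$ contains a point that is expanding for $f^{-1}$.
- **(N)** $E^s$ and $E^u$ are not jointly integrable: for every $\epsilon>0$ there are $x$, $x'\in W^u_\epsilon(x)$ and $y\in W^s_\epsilon(x)$ with $W^u_{loc}(y)\cap W^s_{loc}(x')=\emptyset$.

Condition (SH) is due to Pujals and Sambarino [26], who showed that it is $C^1$-open and that it makes (M) robust. Condition (N) is open, and follows from accessibility.

A $C^2$ diffeomorphism of a surface, possibly non-compact, is in the class $U_T$ if it has a fractal set of tangencies, in the following sense. There are a compact hyperbolic set $\Lambda$, a chart, constants $c,C,R>0$, a compact set $K\subset\mathbb R$ of positive Hausdorff dimension, and functions $u_\tau,s_\tau$ on $[-1,1]$ for $\tau\in K$, uniformly bounded in $C^2$, such that:

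- the graphs of $u_\tau$ and $s_\tau$ are arcs of leaves in $W^u_R(\Lambda)$ and $W^s_R(\Lambda)$ respectively, tangent at a point $z_\tau$ lying over $[-\frac12,\frac12]$;
- $c\le(u_\tau-s_{\tau'})''\le C$ and $|s_\tau-s_{\tau'}|\ge c|\tau-\tau'|$ everywhere.

#### 2.1.2. Models and complexity

A *linear model* of dimension $N$ for a set $\mathcal G$ of weights consists of $N\times N$ matrices $L(g)$ for $g\in\mathcal G$, a row vector $\ell$ and a column vector $u$. Its *error* on a word $(g_0,\dots,g_T)$ is
$$|\ell L(g_T)\cdots L(g_0)u-\mathcal C(g_0,\dots,g_T)|.$$
Galerkin and collocation methods in any basis, Ulam's method and discretisations on towers are all of this form. We call $f$ *spectrally approximable* if, for every finite $\mathcal G\subset C^\infty_c$ and all $B,r>0$, there are models of dimension $N$ with error $O(N^{-r})$ on all words of length at most $B\log N$.

In the *correlation problem* for $f$, the input is a list of polynomials $g_0,\dots,g_T$, with all their rational coefficients written out, and an integer $p$ in unary. The output is (1) to within $2^{-p}$. We use "#P-hard" in the non-uniform sense: permanents of $0$–$1$ matrices can be computed by polynomial-size circuits with an oracle for the problem. Such a problem has no polynomial-time algorithm unless the polynomial hierarchy collapses [16, 30].

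### 2.2. Main results

**Theorem 1.** *Let $f\in U_H$. There is $C$ such that for all large $n$ there exist*

- *an integer $T\le Cn^6$ and a rational $Z>0$,*
- *distinct times $k_{ij}\le T$, for $1\le i,j\le n$,*
- *rational polynomials $g_0,\dots,g_T$ and $g'_{ij}$, bounded by $C$ on $M$,*

*all described by at most $n^C$ bits, with the following property. Given an $n\times n$ matrix $A$ with entries in $\{0,1\}$, put $g^A_k=g_k+A_{ij}g'_{ij}$ if $k=k_{ij}$, and $g_k^A=g_k$ otherwise. Then*
$$\big|Z^{-1}\mathcal C(g^A_0,\dots,g^A_T)-\operatorname{perm}A\big|\le\tfrac14.$$
*In particular, the correlation problem for $f$ is #P-hard.*

For matrix approximations we need no complexity assumption.

**Theorem 2.** *Let $f\in U_H$ or $f\in U_T$. There are a finite set $\mathcal G\subset C^\infty_c$ and a constant $C$ such that every linear model of dimension $N\ge2$ has error at least $N^{-C}$ on some word of length at most $C\log N$.*

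Ulam's method attains error $\epsilon$ on words of length $O(\log(1/\epsilon))$ with dimension $\epsilon^{-O(1)}$. For these maps it is thus optimal up to the value of the exponent.

For comparison we need the Anosov case. Fix an even function $\varphi:\mathbb R^d\to[0,1]$ of Gevrey class $2$, supported in $[-1,1]^d$ and equal to $1$ near $0$. Let $\mathcal P_N$ multiply the $k$th Fourier coefficient by $\varphi(k/N)$, and put
$$\mathcal C_N(g_0,\dots,g_T)=\int\mathcal P_N\mathcal L_{g_T}\cdots\mathcal P_N\mathcal L_{g_0}1\,dx.\tag{3}$$
This is a linear model of dimension $(2N+1)^d$. The next statement is in the spirit of [9, 15]. We prove it because we need uniformity in the weights.

**Theorem 3.** *Let $f$ be an Anosov diffeomorphism of $\mathbb T^d$, and let $T\ge1$.*

*(a) If $f$ is $C^\infty$ and $\mathcal G\subset C^\infty$ is finite, then $|\mathcal C_N-\mathcal C|\le C_rT^rC^TN^{-r}$ for every $r$ and every word in $\mathcal G$, with $C$ independent of $r$.*

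*(b) If $f$ is analytic and the $g_k$ are trigonometric polynomials of degree at most $D$ bounded by $1$, then $|\mathcal C_N-\mathcal C|\le\exp(CT(D+1)-c\sqrt N)$. If $f$ is also computable in polynomial time, then so are its correlations.*

**Corollary 1.** *Among the volume-preserving partially hyperbolic diffeomorphisms of $M$ with one-dimensional centre, there is a $C^1$-open and dense set $\mathcal O$ in which every $C^2$ map is either Anosov or in $U_H$. Consequently, for $M=\mathbb T^d$ and $f\in\mathcal O$:*

*(a) if $f$ is $C^\infty$, it is spectrally approximable if and only if it is Anosov;*

*(b) if $f$ is analytic and computable in polynomial time, its correlation problem is solvable in polynomial time when $f$ is Anosov, and is #P-hard otherwise.*

**Corollary 2.** *Let $f\in U_H$ preserve volume and be ergodic. For polynomials $p,q$ on $\mathbb T\times M$ with $|p|\le\frac12$, the map*
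$$F(\vartheta,x,w)=\big(2\vartheta,\ fx,\ p(\vartheta,x)w+q(\vartheta,x)\big)$$
*of $\mathbb T\times M\times\mathbb R$ has a unique physical measure $\mu$. Computing a prescribed number of digits of $\int w\,d\mu$ from $p$ and $q$ is #P-hard.*

## 3. Algorithms

For analytic Anosov maps, one rescales the weights, chooses $N$ by Theorem 3(b) and multiplies the matrices in (3). Their entries are
$$\varphi(j/N)\int g(x)e^{2\pi i(k\cdot x-j\cdot f(x))}dx.$$
The integrand is bounded by $e^{C(N+D)}$ on a fixed complex strip, so the trapezoidal rule evaluates it in polynomial time. The matrices have bounded $\ell^2$ norm, so polynomially many working digits suffice.

For maps in $U_H$, the dynamics will carry out the following procedure. A register starts at $S_0=0$, and a string $\omega\in\{0,1\}^m$ updates it by
$$S_j=r^{\omega_j}S_{j-1}+\omega_j\alpha_j.\tag{4}$$
We will be able to choose the $\alpha_j$, but the multiplier $r$ is imposed by the map. The next lemma adapts the usual subset-sum encoding to this restriction. Number the positions of an $n\times n$ matrix by $l=1,\dots,n^2$, and put $m=2n^2+1$ and $Q=2^{n^4}$.

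**Lemma 1.** *Fix $R\ge2$. For large $n$ and $R^{-1}\le|r|\le R$, there are real $\alpha_j$ with $Q^{-1}\le|\alpha_j|\le Q$ such that $|S_j|\le Q$ for all $j$ and $\omega$, and the following holds when $\omega_m=1$. If $\omega_{2l-1}+\omega_{2l}=1$ for all $l$, and the positions $l$ with $\omega_{2l}=1$ form a permutation matrix, then $S_m=0$. Otherwise $|S_m|\ge Q^{-1}$.*

*Proof.* For the position $l=(i,j)$ put $\beta_l=(n+1)^{i-1}+(n+1)^{n+j-1}$, and let $\beta=\sum_{i=0}^{2n-1}(n+1)^i$. There are no carries in base $n+1$, so a set of the $\beta_l$ sums to $\beta$ exactly when it forms a permutation matrix. With $P=20R^3(n+2)\beta$, set
$$\alpha_{2l-1}=r^lP^l,\qquad\alpha_{2l}=r^l(P^l+\beta_l),\qquad\alpha_m=-r^{n^2+1}\Big(\beta+\sum_lP^l\Big).$$
Write $X_l=r^{-l}S_{2l}$. According as $(\omega_{2l-1},\omega_{2l})$ is $(1,0)$, $(0,1)$, $(0,0)$ or $(1,1)$, the value of $X_l$ is
$$X_{l-1}+P^l,\qquad X_{l-1}+P^l+\beta_l,\qquad X_{l-1}/r,\qquad rX_{l-1}+(1+r)P^l+\beta_l.$$
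By induction $|X_l|\le3RP^l$, which gives the size bounds. Also $S_m=r^{n^2+1}Y$, where $Y=X_{n^2}-\beta-\sum_lP^l$.

If only the first two cases occur, $Y$ is the integer $\sum_l\omega_{2l}\beta_l-\beta$. Otherwise let $l$ be the last index at which one of the other two occurs. Then
$$|Y|\ge P^l/R-(3R^2+2)P^{l-1}-(n+2)\beta\ge1.\qquad\square$$

## 4. Examples

### 4.1. A chaotically forced circle map

Let $B=\begin{pmatrix}2&1\\1&1\end{pmatrix}$, $\psi(y)=y+\frac1{10}\sin2\pi y$ and $\tau(x)=\sin2\pi x_1$. We check that for large $k$ the class $U_H$ contains the map
$$f(x,y)=(B^kx,\ \psi(y)+\tau(x)),\qquad(x,y)\in\mathbb T^2\times\mathbb T.$$

Let $\nu$ be the contracting eigenvalue of $B^k$. The centre is vertical, and the strong leaves are graphs of bounded slope over the eigenlines of $B$. Along unstable leaves $y$ has slope $O(\nu)$. Along stable leaves $\psi(y)+\tau(x)$ has slope $O(\nu)$.

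It follows that the image of any unstable segment of length $4$ contains a segment of any fixed length on which $y$ is within $O(\nu)$ of any chosen value. Choosing the value $0$ repeatedly gives an expanding point. Similarly, any stable segment of length $4$ contains a subsegment of length $4\nu$ on which $y=\frac12+O(\nu)$. Iterating backwards gives an expanding point for $f^{-1}$. This proves (SH).

Hence every open set contains a point whose backward orbit eventually has $y=\frac12+O(\nu)$. A high preimage of the set contains the vertical segment of radius $\frac1{10}$ about this orbit, together with its local stable leaves. Every unstable leaf contains a long segment with $y=\frac12+O(\nu)$, which crosses this surface. This proves (M).

Finally, following the strong leaves around a fixed parallelogram in the universal cover changes $\psi(y)$ by a mixed second difference of $\tau$, up to $O(\nu)$. This is non-zero for a suitable parallelogram, and subdividing it gives (N).

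### 4.2. Homoclinic tangencies

Suppose the two laminations of a surface horseshoe extend to foliations with quadratic contact along a curve [22]. They cut two Cantor sets on that curve, and the map is in $U_T$ if these intersect in a set of positive dimension. This happens when they are interleaved and sufficiently thick [14]. Thick horseshoes in this position were constructed by Newhouse [20] in unfoldings of dissipative tangencies, such as those of the Hénon family, and by Duarte [12] for the standard map at large parameters.

## 5. Proofs of results

We first describe how unstable leaves move relative to an orbit, and how orbits can be steered (Section 5.1). We then construct a detour that performs one step of (4) (Section 5.2), and an orbit along which $m$ such detours are available (Section 5.3). Theorem 1 follows by integrating over the orbits that shadow it (Section 5.4). The remaining results are proved in Section 5.5.

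Until Section 5.5, $f\in U_H$. The positive constants $C,c,\theta$ depend only on $f$ and may change from line to line. A *plaque* is a small disc of fixed radius in a strong leaf. Tangent spaces at nearby points are identified by parallel transport, and nearby centre lines by the closest isometry. An orbit segment is *contracting* if $J_j\le Ce^{-cj}$ on each subsegment of length $j$. *Expanding* segments are defined likewise.

We use these standard facts [23, 24, 25].

- The three bundles are $\theta$-Hölder, and so are the strong holonomies over bounded distances. Plaques vary $\theta$-Hölder continuously in the $C^1$ topology.
- The conditional measures of volume on unstable plaques have uniformly positive densities, uniformly Hölder along the plaques.
- If $x'\in W^u_t(x)$ with $t$ bounded, then for $k\ge0$,
$$d(f^{-k}x,f^{-k}x')\le Ct\lambda^k\min\{1,J_{-k}(x)\},\qquad J_{-k}(x')=J_{-k}(x)e^{O(t^\theta)}.\tag{5}$$
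- Consequently $D_{f^{-k}x'}f^k\circ D_xf^{-k}$ converges at rate $\lambda^{\theta k}$ to an isomorphism $H^u_{x,x'}:E^c(x)\to E^c(x')$, which is Hölder in $(x,x')$.

The same statements hold for stable leaves, and define $H^s$.

### 5.1. Offsets and steering

If an unstable plaque $U$ passes near $z$, its *offset* $\operatorname{off}(z,U)$ is the unique small $v\in E^{cs}(z)=E^s(z)\oplus E^c(z)$ with $\exp_zv\in U$. Its size is comparable to $d(z,U)$. When we iterate a plaque along an orbit, we keep at each step only the plaque near that orbit.

**Lemma 2.** *Let $v_i=\operatorname{off}(f^iz,f^iU)$.*

*(a) $v_{i+1}=Df\,v_i+O(|v_i|^2)$.*

*(b) $\operatorname{off}(\exp_zw,U)=v_0-w^{cs}+O((|v_0|+|w|)^{1+\theta})$.*

*(c) Suppose $k\eta$ is small, and that either $\max_{i\le k}|v_i|\le\eta$ or $\max_{i\le k}J_i(z)|v_0|\le\eta$. Then $v_k=Df^kv_0+O(k\eta J_k(z)|v_0|)$.*

*(d) Along a contracting segment, $|v_i|\le Ce^{-ci}|v_0|$, provided $|v_0|$ is below a fixed constant.*

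*Proof.* In the exponential chart at $z$, the plaque is a graph over $E^u(z)$ whose slope at distance $t$ from $z$ is $O(t^\theta)$. This gives (b).

We have $f(\exp_zv)=\exp_{fz}(Df\,v+O(|v|^2))$ with $Df\,v\in E^{cs}$. Sliding along $fU$ by $O(|v|^2)$ gives (a).

In the norm $\max\{|v^s|,|v^c|\}$ we have $\|Df|E^{cs}\|=J$. Therefore
$$|v_{i+1}|\le(J(f^iz)+C|v_i|)\,|v_i|.\tag{6}$$
This gives (d), and also $|v_i|\le CJ_i(z)|v_0|$ under the hypotheses of (c). Summing the errors in (a) then gives (c). $\square$

The next lemma is a quantitative form of the argument of [26].

**Lemma 3.** *Let $x\in M$.*

*(a) For every $k$, some point of $W^u_1(x)$ starts a contracting segment of length $k$.*

*(b) For every $y$ and every $\epsilon<\frac12$, there are $x'\in W^u_1(x)$ and $k\le C\log(1/\epsilon)$ with $d(f^kx',y)\le\epsilon$.*

*Proof.* Let $y'$ be expanding for $f^{-1}$, so that the segment from $f^{-k}y'$ to $y'$ is contracting. Fix a small $\rho$. By (M) and compactness, there is a fixed $k_0$ such that $f^{k_0}W^u_{1/2}(x)$ passes within $\rho$ of $f^{-k}y'$. By Lemma 2(d), its $k$th image contains a point within $Ce^{-ck}$ of $y'$. The first $k$ preimages of this point stay within $C\rho$ of those of $y'$, so they form a contracting segment. This proves (a).

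For (b), let $l$ be least with $\lambda^l\le\epsilon/2$, and choose $y'\in W^s_1(f^{-l}y)$. Apply the construction with $k$ a large multiple of $l$, and iterate $l$ more times. $\square$

Centre curves exist by Peano's theorem, but need not be unique. We need the following property of them, proved in Appendix A.

**Lemma 4.** *Let an arc tangent to $E^c$, of small length $t$, run from $z$ to $z'$ with initial unit tangent $e$. Let $a\in W^u_R(z)$, with $R$ fixed. Then there is an arc tangent to $E^c$ from $a$ to a point*
$$a'=\exp_a\big(tH^u_{z,a}e+O(t^{1+\theta})\big)$$
*of the plaque of $W^u(z')$ obtained by continuation from the plaque of $a$. The same holds for stable leaves.*

### 5.2. The detour

The detour comes from Brin's quadrilateral. The crossing of unstable leaves that it uses is close to the $s$-transversality of [2].

Take a small chart $\mathbb R^s\times\mathbb R\times\mathbb R^u$ in which the three bundles are close to the coordinate spaces, and let $e$ be the middle basis vector. We use $e$ to identify the centre lines in the chart with $\mathbb R$. Given an unstable plaque and a stable plaque in the chart, there is a unique pair of points $a,b$ on them with $a-b\in\mathbb Re$. Call the coefficient of $e$ their *gap*. Its size is comparable to the distance between the plaques.

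Take $x,x',y$ as in (N), in such a chart. The gap between $W^u_{loc}(y)$ and $W^s_{loc}(x)$ is zero, and we may suppose that the gap between $W^u_{loc}(y)$ and $W^s_{loc}(x')$ is positive. Moving $y$ slightly in the direction $-e$ makes the first gap negative and keeps the second positive. These are open conditions, so by (M) they hold for some plaque $U$ of the leaf $W^u(x)$. This plaque is disjoint from the plaque of $x$, because the first gap is non-zero.

Let $\Gamma_0$ be a smooth path from $x$ to $x'$ in their plaque, and let $V$ be a small neighbourhood of $\Gamma_0$. For $z\in V$, let $U(z)\subset W^u(z)$ be the continuation of $U$. It depends only on the plaque of $z$, and $d(z,U(z))\ge c$. Let $a=a(z)\in U(z)$ and $b=b(z)\in W^s_{loc}(z)$ be the points defining the gap, and set
$$\Delta(z)=(H^s_{z,b})^{-1}(\exp_b^{-1}a)^c,\qquad r(z)=(H^s_{z,b})^{-1}H^u_{z,a}.$$
Both functions are Hölder, $|r|\asymp1$, and $|\Delta|\asymp d(a,b)$. Moreover $\Delta$ has opposite signs at the two ends of $\Gamma_0$.

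The *detour at $z$* follows the past of $a$ and then the future of $b$. It is asymptotic to the orbit of $z$ in both directions, and we will see that it acts on centre offsets approximately by $v\mapsto r(z)v+\Delta(z)$.

To obtain (4), we must vary $\Delta$ near zero while holding $r$ almost constant. The difficulty is that $\Delta$ could be very flat near its zeros.

**Lemma 5.** *For all small $h$ there are a number $r_*$ and a path $\Gamma$ of bounded length, lying in one unstable plaque and within $O(h)$ of $\Gamma_0$, such that $r=r_*+O(h)$ on $\Gamma$, while $\Delta<-h^C$ at one end and $\Delta>h^C$ at the other.*

*Proof.* Choose points $z_0=x,\dots,z_I=x'$ along $\Gamma_0$ with spacing at most $h^{1/\theta}$ and $I\le Ch^{-1/\theta}$. Let $\tau$ be a large fixed power of $h$, and put $\epsilon=\tau^{1+\theta}$.

Move $z_0$ a distance $t\in[0,\tau]$ along a fixed centre curve. By Lemma 4, the new plaque contains points $z_i(t)$ joined to $z_i$ by centre arcs of length $\kappa_it+O(\epsilon)$, where $\kappa_i\asymp1$. Apply Lemma 4 to these arcs, writing $a,b$ for $a(z_i),b(z_i)$. We find that $U(z_i(t))$ passes through $\exp_a(\kappa_itH^u+O(\epsilon))$, and that $W^s_{loc}(z_i(t))$ passes through $\exp_b(\kappa_itH^s+O(\epsilon))$.

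Exchanging the roles of $z_i$ and $z_i(t)$ shows that $|\Delta(z_i)|\le C(|\Delta(z_i(t))|+\tau)$. So if $|\Delta(z_i(t))|\le\epsilon$, all the points involved lie within $O(\tau)$ of $b$. At this scale the plaques are flat up to $O(\epsilon)$, and therefore
$$\Delta(z_i(t))=\Delta(z_i)+(r(z_i)-1)\kappa_it+O(\epsilon).$$
If $|r(z_i)-1|>h$, the values of $t$ with $|\Delta(z_i(t))|\le\epsilon$ thus lie in an interval of length $C\epsilon/h$. These intervals have total length at most $Ch^{-1-1/\theta}\epsilon<\tau$. Choose $t$ outside all of them.

The sequence $\Delta(z_i(t))$ starts below $-\epsilon$ and ends above $\epsilon$. Choose $i<i'$ at which it is below $-\epsilon$ and above $\epsilon$ respectively, with all intermediate terms in $[-\epsilon,\epsilon]$. Let $\Gamma$ join $z_i(t),\dots,z_{i'}(t)$ by short arcs in their plaque.

If $i'=i+1$, then $\Gamma$ has length $O(h^{1/\theta})$, so $r$ varies by $O(h)$ on it. Otherwise every intermediate index $j$ has $|r(z_j)-1|\le h$, so $r=1+O(h)$ on $\Gamma$. $\square$

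Prescribing a tiny value of $\Delta(z)$ fixes the future of $z$ for a long time. We next show that we regain control of the orbit before that value is amplified to a large size.

**Lemma 6.** *Fix $R$. Let $z$ be close to $\Gamma_0$, and let $\zeta=|\Delta(z)|>0$ be small. There is $k_*\asymp\log(1/\zeta)$ such that $\zeta J_k(z)\le\zeta^c$ for $0\le k\le k_*$, and*
$$\Delta(z')=\Delta(z)(1+O(\zeta^c))\qquad\text{whenever }f^{k_*}z'\in W^u_R(f^{k_*}z).$$

*Proof.* Put $\eta=\zeta^\sigma$, with $\sigma\le\frac12$ to be chosen, and let $k_0$ be least with $\lambda^{\theta k_0}\le\zeta^2$. If $\zeta J_k(z)\le\eta$ for all $k\le k_0$, take $k_*=k_0$ and use the Hölder continuity of $\Delta$.

Otherwise let $k_1$ be the first time at which $\zeta J_{k_1}(z)>\eta$. Then $k_1\ge c\log(1/\zeta)$, with $c$ independent of $\sigma$. Choose $\sigma$ so small that $\lambda^{k_1}\le\eta^2$.

Let $\mu(x)=\|(Df|E^u(x))^{-1}\|^{-1}$. By (2), $J\le\mu^\kappa$ for some $\kappa\in(0,1)$. Choose $\sigma'\in(0,\theta)$ with $\kappa(1+\sigma')<1$, and let $k_*$ be least with
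$$\prod_{k_1\le i<k_*}\mu(f^iz)\ge\eta^{-1-\sigma'}.$$
Then $\zeta J_k(z)\le C\eta^{1-\kappa(1+\sigma')}$ for $k\le k_*$, which is the first assertion.

For $z'$ as in the statement, bounded distortion gives $d(f^{k_1}z,f^{k_1}z')\le C\eta^{1+\sigma'}$. Write $b=b(z)$ and $b'=b(z')$. Stable contraction then gives
$$d(f^{k_1}b,f^{k_1}b')\le C\eta^{1+\sigma'}.\tag{7}$$
We also have $d(f^kb,f^kb')\le\zeta^c$ for all $k\le k_1$. For $k$ below a small multiple of $k_1$ this follows from $d(b,b')\le C\lambda^{\theta k_1}$, and for larger $k$ it follows from stable contraction.

Let $v_k$ and $v'_k$ be the offsets of the iterates of $U(z)=U(z')$ from $f^kb$ and $f^kb'$. Lemma 2(c) gives $|v_k|\le C\eta$ for $k\le k_1$. Hence the same plaques serve for both orbits, and $|v'_k|\le C\zeta^c$. Applying Lemma 2(c) to both sequences, and using the definition of $H^s$, we obtain
$$v^c_{k_1}=D_zf^{k_1}\Delta(z)\,(1+O(\zeta^c)),\qquad(v'_{k_1})^c=D_{z'}f^{k_1}\Delta(z')\,(1+O(\zeta^c)).$$
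The first vector has size comparable to $\eta$. By (7) and Lemma 2(b), the two differ by $O(\eta^{1+\sigma'})$. By (5), the two centre derivatives have ratio $1+O(\zeta^c)$. The second assertion follows. $\square$

### 5.3. The reference orbit

We control the centre derivative by alternating contraction and expansion, as in [4].

**Lemma 7.** *Let $h$ be small, let $1\le m\le\log(1/h)$, and let $h\le|\alpha_j|\le h^{-1}$. Let $\delta$ be a sufficiently large fixed power of $h$, and let $G$ be least with $\lambda^{\theta G}\le\delta^2$. There are an orbit $(z_k)$, times $0<t_0<\dots<t_{m+1}<T\le Cm\log(1/h)$, and centre vectors $e_{k+1}=Df\,e_k$ along the orbit with $|e_{t_0}|=\delta$, such that:*

*(i) $t_0$ is a prescribed large multiple of $G$, and $t_{j+1}-t_j\ge3G$;*

*(ii) the orbit is contracting on $[0,t_0]$ and expanding on $[t_{m+1},T]$;*

*(iii) $|e_k|\le h^{5/\theta}$ for $t_0\le k\le t_{m+1}$, and $|e_T|\asymp h^{-1/4}$;*

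*(iv) for $1\le j\le m$ we have $z_{t_j}\in V$, $|e_{t_j}|\ge\delta^{3/2}$, and*
$$r(z_{t_j})=r_*+O(h),\qquad\Delta(z_{t_j})=\alpha_je_{t_j}(1+O(h)).$$

*Proof.* We make successive *corrections*, each of which moves the current point a bounded distance along its unstable leaf. By (5), all corrections made at or after time $k$ together move $z_i$, for $i\le k$, by $O(\lambda^{k-i})$. They change centre derivatives up to time $i$ by factors $\exp O(\lambda^{\theta(k-i)})$. In particular, contracting segments remain contracting, with uniform constants.

Begin with a contracting segment of length $t_0$. For $j=1,\dots,m$, take the following steps.

1. By Lemma 3(a), contract for at least $3G$ steps, and until $|e_k|\le\delta$.
2. By (SH), expand until $|e_k|$ first reaches $\delta$.
3. By Lemma 3(b), come within a large fixed power of $h$ of an end of $\Gamma$. Call this time $t_j$.

Step 3 takes $O(\log(1/h))$ iterates. During it, $h^{C_1}\le|e_k|/\delta\le h^{-C_1}$, where $C_1$ does not depend on the choice of $\delta$.

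The current plaque now contains a path $\Gamma'$ so close to $\Gamma$ that the conclusions of Lemma 5 hold on it, with $h^C/2$ in place of $h^C$. For $z\in\Gamma'$, let $e(z)$ be the value of $e_{t_j}$ after correcting to $z$. It is continuous in $z$, and $|\alpha_je(z)|<h^C/2$ if $\delta$ is a large enough power of $h$.

4. By the intermediate value theorem, correct to a point $z\in\Gamma'$ with $\Delta(z)=\alpha_je(z)$.
5. Follow the orbit of $z$ without correction for the time $k_*$ of Lemma 6.

Here $\delta^2\le|\Delta(z)|\le\delta^{1/2}$. By Lemma 6, $|e_k|\le\delta^c/h$ during step 5. Later corrections change $\Delta(z_{t_j})$, $e_{t_j}$ and $r(z_{t_j})$ by factors $1+O(\delta^c)$. For a large enough power $\delta$ of $h$, this gives (iv) and the first part of (iii).

After the last round, perform step 1 again and call the time $t_{m+1}$. Then expand until $|e_k|$ first reaches $h^{-1/4}$. Every step takes $O(\log(1/h))$ iterates. $\square$

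### 5.4. Proof of Theorem 1

Take $m$ and $Q$ as in Lemma 1. Put $h=Q^{-C_*}$, where the constant $C_*\ge10$ is fixed at the end. Take $r_*$ from Lemma 5, then the $\alpha_j$ from Lemma 1 with $r=r_*$, and then the orbit from Lemma 7. Write $a_j=a(z_{t_j})$ and $b_j=b(z_{t_j})$.

For $\omega\in\{0,1\}^m$ define a pseudo-orbit by
$$z^\omega_k=\begin{cases}f^{k-t_j}a_j&\text{if }\omega_j=1\text{ and }t_j-G\le k<t_j,\\ f^{k-t_j}b_j&\text{if }\omega_j=1\text{ and }t_j\le k<t_j+G,\\ z_k&\text{otherwise.}\end{cases}$$
By (5) and Lemma 7(iv), its jumps at the times $k=t_j\pm G$ have size at most $C\lambda^G|e_k|/|e_{t_j}|\le h|e_k|$. Its jump at $t_j$ has size $O(Q|e_{t_j}|)$.

**The register.** Fix a small $\rho$. Let $W$ be an unstable plaque passing within $\rho$ of $z_0$. Let $W_k$ be its iterates along $z^\omega$, and put $v_k=\operatorname{off}(z_k^\omega,W_k)$. By Lemma 2(d), $|v_{t_0}|\le\delta^2\le h|e_{t_0}|$. We claim that
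$$|v_k-S_m(\omega)e_k|\le h^{1/2}|e_k|\qquad\text{at }k=t_{m+1}.\tag{8}$$

As long as $|v_k|\le CQ|e_k|$, Lemma 7(iii) shows that the error terms in Lemma 2(b,c) are $O(h|e_k|)$. Suppose that $v_k=S_{j-1}e_k+O(\epsilon_{j-1}|e_k|)$ at time $t_j-G$. If $\omega_j=0$, the coefficient of $e_k$ persists up to these errors.

If $\omega_j=1$, following the past of $a_j$ gives an offset from $a_j$ with main term $S_{j-1}H^ue_{t_j}$. By Lemma 2(b), the jump to $b_j$ adds
$$H^s\Delta(z_{t_j})=\alpha_jH^se_{t_j}(1+O(h))$$
to the centre component, and $O(Q|e_{t_j}|)$ to the stable component. Over the next $G$ steps, the stable component decays by $O(\lambda^G)$ relative to $e_k$, while $H^se_{t_j}$ is carried to $e_{t_j+G}(1+O(h))$. The new coefficient is therefore $r_*S_{j-1}+\alpha_j=S_j$, with error
$$\epsilon_j\le C\epsilon_{j-1}+CQh.$$
Since $C^mQh\le h^{1/2}$ for large $n$, the induction closes and (8) follows.

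**The reading.** Suppose $\omega_m=1$. If $S_m=0$, then (8) and Lemma 2(c) give $|v_k|\le Ch^{1/4}$ for $t_0\le k\le T$. Call these strings *accepted*.

If $S_m\ne0$, then $|S_m|\ge Q^{-1}$, and $|v^s|\le|v^c|$ at time $t_{m+1}$. Suppose that $|v_k|\le C\rho$ until time $T$. By Lemma 2(a), the cone condition persists, and
$$|v^c_{k+1}|=J(z_k)\,|v^c_k|\,(1+O(|v_k|)).$$
The segment is expanding, so $|v_k|$ grows exponentially and $\sum_k|v_k|$ is bounded on it. Hence $|v_T|\asymp|S_m||e_T|\ge cQ^{-1}h^{-1/4}$, which is impossible for large $n$. Thus no orbit stays within $\rho$ of $z^\omega$ throughout $[0,T]$.

**The weights.** Let $\chi_{z,\rho}(x)=\chi(|x-z|^2/\rho^2)$, where $\chi:\mathbb R\to[0,1]$ is of Gevrey class $2$, equals $1$ on $[0,\frac14]$ and vanishes on $[1,\infty)$. We use the Euclidean distance, which is comparable to $d$.

There is a constant $K$ such that the $j$th detour is within $\rho/4$ of $z_k$ whenever $|k-t_j|>K$. Outside the windows $|k-t_j|\le K$, put $g_k=\chi_{z_k,\rho}$. Inside a window, the detour point $z^1_k$ is at least a fixed distance from $z_k$, and we put
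$$g_k=\chi_{z_k,\rho'}+\chi_{z^1_k,\rho'}.$$
Here $\rho'<\rho$ is fixed so small that the two supports are disjoint, and that $f$ cannot carry a point from one branch to the other within a window.

We modify the weights at the times $t_j$. Let $J^u=|\det Df|E^u|$, and put
$$p_j=\prod_{t_j-G\le k<t_j+G}\frac{J^u(z^1_k)}{J^u(z_k)}.$$
By bounded distortion, $p_j\asymp1$. At time $t_j$, multiply the second bump by $p_j$. If $j=2l$, multiply it also by the entry $A_l$. At time $t_m$, delete the first bump.

Any orbit contributing to the resulting correlation stays within $\rho$ of $z^\omega$, for a unique string $\omega$ determined by its branches, and this string has $\omega_m=1$. So the correlation equals $\sum I_\omega$, summed over accepted strings. Disintegrating volume and changing variables gives
$$I_\omega=\int\!\!\int_{W_T}\phi_W(w_0)\prod_{k\le T}g_k(w_k)\prod_{k<T}J^u(w_k)^{-1}\,dw_T\,dW,$$
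where $w_k=f^{k-T}w_T$ and $\phi_W$ is the conditional density.

**Equality of the contributions.** Put $K_1=\lceil\sigma\log(1/h)\rceil$ for a small fixed $\sigma$, and split the products into three ranges.

For $k<K_1$, note that $W_{t_0}$ does not depend on $\omega$. By backward contraction, $w_k$ is within $h$ of a point depending only on $W$ and $k$. These factors, with $\phi_W$ and the integral over $W$, contribute a number $Z_1\ge C^{-K_1}$ independent of $\omega$, up to an error $O(C^{K_1}h^\theta)$.

For $k>T-K_1$, note that $W_T$ is $O(h^{\theta/4})$-close in $C^1$ to the plaque of $z_T$. These factors, with the integral over $W_T$, contribute a number $Z_2\ge C^{-K_1}$ independent of $\omega$ and $W$, up to an error $O(C^{K_1}h^{\theta^2/4})$. For small $\sigma$, both errors so far are $O(h^c)$ in relative terms.

For the remaining $k$, let $y_k=\exp_{z^\omega_k}v_k$. The points $fy_k$ and $y_{k+1}$ lie in $W_{k+1}$, at a distance bounded by a constant times the sum of $|v_k|^2$ and the jump. Backward contraction along the plaques gives $d(w_k,z_k^\omega)=O(h^c)$. Thus $w_k$ lies where the relevant bump equals $1$, and $J^u(w_k)=J^u(z^\omega_k)(1+O(h^c))$. The factors $p_j$ cancel the dependence of $\prod J^u(z_k^\omega)^{-1}$ on $\omega$.

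Since $T=O(\log^2(1/h))$, we conclude that
$$I_\omega=Z(1+O(h^c))\prod_{l:\ \omega_{2l}=1}A_l,$$
where $Z\in[C^{-T},C^T]$ is independent of $\omega$ and $A$, and $c$ is independent of $C_*$. By Lemma 1,
$$\sum_\omega I_\omega=Z\big(\operatorname{perm}A+O(n!\,h^c)\big).$$
Choose $C_*$ so that the last error is at most $\frac18$. Note that $T\le Cm\log(1/h)=O(n^6)$.

Finally, a function of Gevrey class $2$ on an interval is within $\epsilon$ of its Chebyshev truncation of degree $O(\log^2(1/\epsilon))$. Take $\epsilon=C^{-T}$ with $C$ large, replace $\chi$ by its truncation, and round all coefficients and $Z$ to polynomially many bits. This adds at most $\frac18$ to the error. $\square$

### 5.5. Proofs of Theorem 2 and the corollaries

*Proof of Theorem 2.* We use the Hankel rank argument familiar from automata and branching programs [21]. Choose $N+1$ *past* words and $N+1$ *future* words. Let $\mathsf H_{ij}$ be the correlation of the $i$th past word followed by the $j$th future word. The corresponding matrix of a model of dimension $N$ is singular. So it suffices to find words of length $O(\log N)$ for which $\|\mathsf H^{-1}\|\le N^C$.

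Let $\mathcal G$ consist of bumps of a small radius $\rho$, centred on a finite $\rho/10$-net of the relevant compact set. A word *follows* an orbit segment if its bumps are centred at the nearest points of the net.

Suppose $f\in U_H$. Choose a unit vector $e\in E^c(x)$, and put $x_i=\exp_x(i\epsilon e)$ for $0\le i\le N$. Here $\epsilon=N^{-C}$ is so small that $(N\epsilon)^{1+\theta}\ll\epsilon$. Let $k_0$ be least with $\lambda^{k_0}\le\epsilon^2$.

Using (SH), move $x_i$ by at most $\epsilon^2$ along its stable leaf, and then by at most $\epsilon^2$ along its unstable leaf. This gives a point $z_i$ whose orbit is expanding in each time direction after $k_0$ steps. The second move preserves the backward property, by (5). Let the $i$th words follow $z_i$ on $[-k,-1]$ and on $[0,k]$, where $k$ is a large multiple of $k_0$. Then $\mathsf H_{ii}\ge C^{-k}$.

Suppose an orbit contributes to $\mathsf H_{ij}$, and is at $w$ at time $0$. By (6), the unstable plaque of $w$ passes within $\epsilon^2$ of $z_i$. Symmetrically, its stable plaque passes within $\epsilon^2$ of $z_j$. The plaques meet at $w$ at a definite angle, so $d(w,x)=O(N\epsilon)$. In the chart at $x$, the centre component of $z_i-z_j$ is therefore $O((N\epsilon)^{1+\theta})$. This forces $i=j$, so $\mathsf H$ is diagonal.

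Now suppose $f\in U_T$. Choose $N+1$ points of $K$ separated by $\epsilon=N^{-C}$, with tangency points $z_i$ and graphs $u_i,s_i$. Let $\eta$ be a much smaller power of $1/N$. Let the $i$th words follow $z_i$ backwards and forwards, until $\|Df^{-k}(z_i)\|$ and $\|Df^{k}(z_i)\|$ respectively first exceed $1/\eta$.

By bounded distortion near $\Lambda$, the past word confines the position at time $0$ to a strip of width $C\eta$ about the graph of $u_i$. Its product of weights equals $1$ on a strip of width $c\eta$ and fixed length about $z_i$. The pushed-forward volume has density comparable on these strips to a number $d_i\ge\eta^C$. The future word gives similar strips about the graph of $s_i$.

Quadratic tangency now gives $\mathsf H_{ii}\ge cd_i\eta^{3/2}$. For $j\ne i$, either $u_i-s_j\ge c\epsilon$ everywhere, or $\min(u_i-s_j)\le-c\epsilon$. In the first case $\mathsf H_{ij}=0$. In the second, convexity gives $|(u_i-s_j)'|\ge c\sqrt\epsilon$ wherever the strips meet, so $\mathsf H_{ij}\le Cd_i\eta^2/\sqrt\epsilon$. For $\eta\ll\epsilon/N^2$, each diagonal entry is more than twice the sum of the others in its row. This gives the required bound. $\square$

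*Proof of Corollary 1.* We combine three known results on volume-preserving partially hyperbolic diffeomorphisms with one-dimensional centre.

First, there is a $C^1$-open and dense set in which every $C^2$ map has both strong foliations minimal. This is due to Crovisier and Potrie [10, Theorem C and the accompanying discussion, which uses [2]]. It gives (M).

Second, accessibility holds on an open and dense set [11, 27]. It gives (N).

Third, a map all of whose volume-preserving $C^1$ neighbours have only hyperbolic periodic orbits is Anosov [1]. So, outside the closure of the Anosov maps, a dense set of maps has a periodic orbit with centre multiplier $\pm1$. A local conservative perturbation splits this orbit into hyperbolic orbits of adjacent indices. The construction of [28] then yields blender-horseshoes with expanding and with contracting centre, and these persist under $C^1$ perturbation [5].

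A blender-horseshoe with expanding centre is a hyperbolic set whose local stable set meets every disc in an open family of strong unstable discs. By minimality, every unstable ball of a fixed large radius contains such a disc, and so contains an expanding point. Taking preimages reduces the radius to $1$. The same argument for $f^{-1}$ completes (SH).

The Anosov maps form an open set, so the first assertion follows. Parts (a) and (b) then follow from Theorems 1–3. $\square$

*Proof of Corollary 2.* Normalise the volume. The base map $\Phi(\vartheta,x)=(2\vartheta,fx)$ is ergodic and the fibres contract uniformly. Hence $F$ has a unique physical measure, and
$$\int w\,d\mu=\sum_{t\ge0}\int q\prod_{k=1}^tp\circ\Phi^k.\tag{9}$$
For bounded $q$, this is Lipschitz in $(p,q)$ in the uniform norm.

Take the weights of Theorem 1. Choose a power $P=O(T)$ of $3$ such that the points $\vartheta_k=2^k/P$, $0\le k\le T+1$, are distinct modulo $1$. Let $\chi_k$ be a bump of radius $1/(10P)$ about $\vartheta_k$. Then $\chi_k(\vartheta)\chi_{k'}(2\vartheta)=0$ unless $k'=k+1$. For a small constant $\kappa$, put
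$$q=\chi_0g_0^A,\qquad p=\kappa\sum_{k=1}^T\chi_kg_k^A.$$
Deleting the last term of $p$ decreases (9) by
$$\kappa^T\,\mathcal C(g^A_0,\dots,g^A_T)\int\prod_{k=0}^T\chi_k(2^k\vartheta)\,d\vartheta.$$
The last integral is independent of $A$ and is at least $c2^{-T}/P$. Replacing the $\chi_k$ by Fourier truncations of polynomial degree, we recover $\operatorname{perm}A$ from two averages. $\square$

## Appendix A. Proof of Lemma 4

The local unstable saturation of a centre curve is a $C^1$ manifold tangent to $E^c\oplus E^u$ [7, 27]. Peano's theorem in this manifold gives the arc from $a$ to $a'$. Its length is $O(t^\theta)$, because unstable holonomy is Hölder.

Let $\ell_k$ and $\tilde\ell_k$ be the lengths of the $k$th preimages of the original and the new arc. Fix $\sigma\le\theta/2$. Stop at the first $k$ for which either $\max\{\ell_k,\tilde\ell_k\}\ge t^\sigma$ or $\lambda^k\le t^2$. Then $k\asymp\log(1/t)$, with constants independent of $\sigma$, and we choose $\sigma$ so small that $\lambda^k\le t^{2\sigma}$. The arcs have been short until this time, so
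$$\ell_k=tJ_{-k}(z)(1+O(t^c)),\qquad\tilde\ell_k=\tilde\ell_0J_{-k}(a)(1+O(t^c)).$$

By (5), corresponding endpoints of the two preimages are at distance at most $C\lambda^k\min\{1,\ell_k/t\}$. Under either stopping rule this is $O(t^\sigma\max\{\ell_k,\tilde\ell_k\})$. Both arcs are straight up to relative error $O(t^c)$. They therefore have the same direction, and $\tilde\ell_k=\ell_k(1+O(t^c))$.

Finally, $J_{-k}(z)/J_{-k}(a)=\|H^u_{z,a}\|(1+O(\lambda^{\theta k}))$. This gives the lemma after decreasing $\theta$. $\square$

## Appendix B. Proof of Theorem 3

Let $\mathcal K$ be the inverse Fourier transform of $\varphi$. It has integral $1$, its other moments vanish, and $|\mathcal K(y)|\le Ce^{-c\sqrt{|y|}}$. For $\xi\in(\mathbb R^d)^T$ put
$$F(\xi)=\int\prod_kg_k(y_k)\,dy_0,\qquad y_{k+1}=f(y_k)+\xi_{k+1}.$$
Then $\mathcal C=F(0)$ and $\mathcal C_N=\int F(\xi/N)\prod_k\mathcal K(\xi_k)\,d\xi$. We bound the derivatives of $F$ by a finite-time version of the structural stability argument [19].

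Choose smooth bundles $F^u,F^s$ close to $E^u,E^s$, and write $x_k=f^kx$. Consider the linear problem
$$v_{k+1}-Df(x_k)v_k=\eta_{k+1},\qquad v_0\in F^u(x_0),\quad v_T\in F^s(x_T).$$
To solve it, split $\eta_k$ along $Df^kF^u(x_0)\oplus Df^{k-T}F^s(x_T)$, and propagate the two parts backwards and forwards respectively. The solution operator $B(x)$ has $\ell^\infty$ norm at most $C$, and $\|D_xB\|\le C^T$.

Put $R_{k+1}(x,v)=f(x_k+v_k)-f(x_k)-Df(x_k)v_k$. There is $\epsilon_0>0$, independent of $T$, such that for $|\xi|_\infty\le\epsilon_0$ the equation $v=B(x)(\xi+R(x,v))$ is solved by contraction. The solution is $C^1$ in $x$, and its $r$th derivative in $\xi$ is bounded by $C_r$. The $r$th derivative of $D_xv$ in $\xi$ is bounded by $C_rC^T$.

The sequence $x_k+v_k$ is the perturbed orbit of $x+v_0$, and the map $x\mapsto x+v_0$ has degree one. Hence
$$F(\xi)=\int\prod_kg_k(x_k+v_k)\,\det(I+D_xv_0)\,dx.\tag{10}$$

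In case (a), (10) and the trivial bound $|F|\le C^T$ show that $F$ differs from its Taylor polynomial of degree $r-1$ by at most $A_r|\xi|^r_\infty$, for all real $\xi$. Here $A_r=C_rT^rC^T$.

In case (b), the contraction also works for complex $\xi$. So (10) extends holomorphically to the polydisc of radius $\epsilon_0$, with bound $e^{CT(D+1)}$. Cauchy's estimates give the same conclusion with $A_r=3(2/\epsilon_0)^re^{CT(D+1)}$.

The Taylor polynomial integrates to $F(0)$ against the kernels. Therefore
$$|\mathcal C_N-\mathcal C|\le A_r\,T\,\|\mathcal K\|_1^{T-1}\,(Cr^2/N)^r.$$
This is (a). Taking $r$ to be a small multiple of $\sqrt N$ gives the estimate in (b), and the running time was bounded in Section 3. $\square$

For general background on spectral approximation and quadrature, see [8].
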